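\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\begin{document}
\title[The exact growth of the $A$-amplitude]{The Titchmarsh-Weyl $m$-function as a Laplace transform. The exact growth of the $A$-amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact asymptotics of the best bound for the $A$-amplitude of $H=-\partial_x^2+q$ on the half-line, over potentials with mass at most $M$ on every unit interval. We also prove that the Laplace representation of the $m$-function converges absolutely in some half-plane if and only if $H$ is bounded below and $\int_0^x|q|$ grows at most exponentially. For subexponential growth, the bottom of the spectrum determines this half-plane.
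\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be real and locally integrable on $[0,\infty)$, and let
\[
H=-\partial_x^2+q(x)
\]
act in $L^2(0,\infty)$ with the Dirichlet condition at $0$. The limit point case at infinity is assumed throughout. Denote by $\theta,\varphi$ the solutions of $-y''+qy=zy$ with $\theta(0)=\varphi'(0)=1$ and $\theta'(0)=\varphi(0)=0$. The \emph{Titchmarsh-Weyl $m$-function} is fixed by requiring that the \emph{Weyl solution} $u=\theta+m(z)\varphi$ be square integrable. It is related to the spectral measure $\rho$ by
\begin{equation}\label{herg}
m(z)-m(\zeta)=(z-\zeta)\int\frac{d\rho(\lambda)}{(\lambda-z)(\lambda-\zeta)},\qquad \int\frac{d\rho(\lambda)}{1+\lambda^2}<\infty .
\end{equation}
For $q=0$ the spectral measure is $d\rho_0=\pi^{-1}\sqrt\lambda\,d\lambda$ on $[0,\infty)$.

Simon \cite{S} and Gesztesy-Simon \cite[Theorems 1.1--1.3]{GS} attached to $q$ a locally integrable function $A$, the \emph{$A$-amplitude}, such that for all $a,\varepsilon>0$
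\begin{equation}\label{asym}
m(-k^2)=-k-\int_0^aA(\alpha)e^{-2\alpha k}d\alpha+O\big(e^{-(2a-\varepsilon)\Re k}\big)
\end{equation}
as $k\to\infty$ on the ray $\Gamma=\{\arg k=-\pi/4\}$. On $[0,a]$ the function $A$ depends only on the restriction of $q$ to $[0,a]$. The difference $A-q$ is continuous, and
\begin{equation}\label{simon}
|A(\alpha)-q(\alpha)|\le Q(\alpha)^2e^{\alpha Q(\alpha)},\qquad Q(x):=\int_0^x|q|.
\end{equation}

One would like to replace \eqref{asym} by the identity
\begin{equation}\label{lap}
m(-k^2)=-k-\int_0^\infty A(\alpha)e^{-2\alpha k}d\alpha
\end{equation}
with an absolutely convergent integral. This was done for $q\in L^1$ in \cite{S} and for $q\in L^\infty$ in \cite{GS}. Avdonin, Mikhaylov and Rybkin \cite{AMR} identified $A$, up to scaling, with the response function of the wave equation. Settling a conjecture from \cite{GS}, they proved that
\[
\|q\|:=\sup_{x\ge0}\int_x^{x+1}|q|\le M
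\]
implies
\begin{equation}\label{amr}
|A(\alpha)-q(\alpha)|\le\tfrac12Q(\alpha)^2\Big\{e^{2\sqrt{2M}\alpha}+\tfrac1{\sqrt{2\pi}}e^{2eM\alpha}\Big\}.
\end{equation}
As far as we know, \eqref{amr} has remained the best bound in this class. It underlies the construction of the Born approximation for the radial Calder\'on problem in \cite{DMMN1}, and half-planes of the same type appear in the recent representation of the Weyl solution in \cite{MM}. More is known for the decaying potentials that come from radial conductivities: there the growing part of $A$ is described by finitely many eigenvalues and a possible resonance \cite{DMMN2}. Remling \cite{R2} characterized $A$-amplitudes on finite intervals, which leaves their growth open.

In this paper we answer two questions. The first asks for the optimal form of \eqref{amr}. If $\kappa_M>0$ is the root of
\begin{equation}\label{kM}
2\kappa\tanh(\kappa/2)=M,
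\end{equation}
then, with an explicit constant $c_M$,
\[
\sup_{\|q\|\le M}|A(\alpha)-q(\alpha)|\sim c_M\,\alpha^{-3/2}e^{2\kappa_M\alpha},\qquad\alpha\to\infty .
\]

The second asks for which potentials \eqref{lap} holds at all. Introduce three numbers in $[0,\infty]$, with $\inf\emptyset=\infty$:
\begin{gather*}
\kappa_0=\inf\{\kappa>0:H\ge-\kappa^2\},\\
\gamma=\inf\{\kappa>0:qe^{-2\kappa x}\in L^1\},\qquad
\sigma=\inf\{\kappa>0:Ae^{-2\kappa\alpha}\in L^1\}.
\end{gather*}
We show that \eqref{lap} holds for $\Re k>\sigma$ and that, with an absolute constant $c>0$,
\[
\max\{\kappa_0,c\gamma\}\le\sigma\le\max\{\kappa_0,\tfrac32\gamma\}.
\]
Thus $\sigma<\infty$ exactly when $\kappa_0$ and $\gamma$ are finite, and $\sigma=\kappa_0$ when $\gamma=0$.

Several of our tools are borrowed. Lemma \ref{L2} is a version of the Gesztesy-Simon formula expressing $A$ through $\rho$. The use of Weyl discs in Section 3 goes back to Atkinson \cite{At} and \cite{GS}. Section 5 uses the Krein-de Branges description of measures sharing a Parseval identity (see \cite{R1}) and a step-by-step sum rule of the kind introduced by Killip and Simon \cite{KS}. We prove the versions that we need.

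Section 2 relates $A$ to the spectral measure, and Section 3 gives the upper bound for $\sigma$ (Theorem \ref{T1}). Section 4 contains the sharp form of \eqref{amr} (Theorem \ref{T2}). In Section 5 we bound $q$ by a power of its $A$-amplitude (Theorem \ref{T3}). The short Section 6 deduces the criterion for \eqref{lap} (Theorem \ref{T4}).

\section{The $A$-amplitude and the spectral measure}

We write $\widehat f(k)=\int_0^\infty f(\alpha)e^{-2k\alpha}d\alpha$ and $f^\sharp(\lambda)=\int_0^\infty f(x)\varphi(x,\lambda)dx$. Recall from Weyl theory that $f\mapsto f^\sharp$ is unitary onto $L^2(\rho)$ and diagonalizes $H$, that $u(\cdot,z)^\sharp=(\lambda-z)^{-1}$, and that the resolvent has the kernel $\varphi(\min(x,y),z)u(\max(x,y),z)$. If $f\in C_0^\infty(0,l)$, then $f^\sharp(s^2)$ has exponential type at most $l$, and $f^\sharp(\lambda)=O(1/\lambda)$ as $\lambda\to+\infty$.

The Phragm\'en-Lindel\"of principle, applied on both sides of $\Gamma$, gives the first of the following facts. The second follows from it by the Paley-Wiener theorem.
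\begin{itemize}
\item[(PL)] If $f$ is analytic with $|f|\le C$ for $\Re k\ge\kappa$, and $f=O(e^{-a\Re k})$ on $\Gamma$, then $|f(k)|\le Ce^{-a(\Re k-\kappa)}$.
\item[(U)] If the transform $\int e^{-2k\alpha}d\mu(\alpha)$ of a measure on $[0,\infty)$ converges absolutely in a half-plane and is $O(e^{-(2a-\varepsilon)\Re k})$ on $\Gamma$ for every $\varepsilon>0$, then $\mu=0$ on $[0,a)$.
\end{itemize}
In particular, a representation of the form \eqref{lap} can hold only with the $A$-amplitude as its density.

\begin{lemma}\label{L1}
Let $\kappa>\kappa_0$ and $a>0$. For $\Re k\ge\kappa$ we have $m(-k^2)=O(|k|^3)$ and
\begin{equation}\label{rem}
m(-k^2)=-k-\int_0^aA(\alpha)e^{-2\alpha k}d\alpha+O\big(|k|^3e^{-2a\Re k}\big).
\end{equation}
Moreover, \eqref{lap} holds for $\Re k>\max\{\kappa_0,\sigma\}$.
\end{lemma}

\begin{proof}
For $\lambda\ge-\kappa_0^2$ both factors in $\lambda+k^2=(k+i\sqrt\lambda)(k-i\sqrt\lambda)$ have modulus at least $\kappa-\kappa_0$, and one has modulus at least $|k|$. Hence
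\begin{equation}\label{den}
1+|\lambda|\le C|k|\,|\lambda+k^2|,
\end{equation}
and \eqref{herg} gives the first claim. Apply (PL) to the remainder in \eqref{asym} divided by $k^3$, and let $\varepsilon\to0$. This proves \eqref{rem}. If also $\kappa>\sigma$, the constant $C$ in (PL) does not depend on $a$, and we may let $a\to\infty$.
\end{proof}

Let $\mathcal E_a$ consist of the entire functions $F$ such that $F(s^2)$ has exponential type at most $2a$ and $F(\lambda)=O(\lambda^{-2})$ as $\lambda\to+\infty$. For $F\in\mathcal E_a$ put
\[
g_F(\alpha)=\frac1\pi\int_{\mathbb R}F(s^2)\,s\sin(2\alpha s)\,ds .
\]
This is a $C^1$ function vanishing at $0$ and on $[a,\infty)$, and
\begin{equation}\label{inv}
F(s^2)=2\int_0^ag_F(\alpha)\frac{\sin2\alpha s}{s}\,d\alpha .
\end{equation}

\begin{lemma}\label{L2}
If $H$ is bounded below and $F\in\mathcal E_a$, then
\begin{equation}\label{mom}
\int F\,d\rho=\int F\,d\rho_0-\int_0^aA(\alpha)g_F(\alpha)\,d\alpha .
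\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $F(s^2)$ decays faster than any power, so that $F(-k^2)=O(|k|^{-N}e^{2a|\Re k|})$ for every $N$. Take $\kappa>\kappa_0$. Since $kF(-k^2)$ is odd, its integral over $\Re k=\kappa$ is zero, and the residue theorem gives
\[
\frac1{\pi i}\int_{\Re k=\kappa}\frac{kF(-k^2)}{\lambda+k^2}dk=F(\lambda),\qquad\lambda\ge-\kappa_0^2 .
\]
By \eqref{herg}, then, $\int F\,d\rho=(\pi i)^{-1}\int_{\Re k=\kappa}kF(-k^2)m(-k^2)dk$. Insert \eqref{rem} with $a+1$ in place of $a$. The remainder contributes nothing, as one sees by moving the line to the right. Moving it to $\Re k=0$ in the other two terms gives \eqref{mom}.

In general, apply this to $F(\lambda)\chi(\varepsilon\lambda)$, where $\chi(s^2)$ is a Schwartz function of exponential type with $\chi(0)=1$, and use dominated convergence.
\end{proof}

\begin{lemma}\label{L3}
For every $q$ one has $\kappa_0\le\sigma$.
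\end{lemma}

\begin{proof}
Let $0<\kappa<\kappa_0$. There is a real $f\in C_0^\infty(0,l)$, for some $l$, with $\int f^2=1$ and $\int(f'^2+qf^2)\le-\kappa^2$. For $t>0$ apply Lemma \ref{L2} to the potential $q\mathbf 1_{[0,l+t]}$, with spectral measure $\rho^t$, and to $F=(f^\sharp)^2\cos(2t\sqrt\lambda)\in\mathcal E_{l+t}$. The function $g_F$ is bounded uniformly in $t$, so
\[
\int F\,d\rho^t\le C+C\int_0^{l+t}|A| .
\]
The probability measure $(f^\sharp)^2d\rho^t$ has mean at most $-\kappa^2$. Also $\cos(2t\sqrt\lambda)\ge\cosh(2t\sqrt{\max(-\lambda,0)})-2$, and the right side is convex in $\lambda$. By Jensen's inequality $\int F\,d\rho^t\ge\cosh(2\kappa t)-2$. Hence $\sigma\ge\kappa$.
\end{proof}

\section{Analysis of the $m$-function on vertical lines}

In this section we compare $m$ with the first terms of its Born series. The quadratic term involves the continuous function
\[
A_1(\alpha)=\iint_{\max(x,y)<\alpha<x+y}q(x)q(y)\,dx\,dy,\qquad|A_1|\le Q^2 .
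\]

\begin{lemma}\label{L4}
Let $Q(x)\le Be^{2\beta x}$ and $\kappa>\beta>0$. There are $R$ and $C$, depending only on $B,\beta,\kappa$, such that for $\Re k=\kappa$ and $|k|\ge R$
\begin{align}
|m(-k^2)+k+\widehat q(k)|&\le C|k|^{1-\kappa/\beta}&&\text{if }\kappa<2\beta,\label{b1}\\
|m(-k^2)+k+\widehat q(k)-\widehat A_1(k)|&\le C|k|^{-2}&&\text{if }\kappa=4\beta.\label{b2}
\end{align}
\end{lemma}

\begin{proof}
Define $X$ by $Be^{2\beta X}=|k|/10$, and let $m_X,u_X$ correspond to $q\mathbf 1_{[0,X]}$. The Volterra equation for $\varphi$ gives $|2ke^{-kx}\varphi-1+e^{-2kx}|\le1/4$ on $[0,X]$. Both $m$ and $m_X$ lie in the Weyl disc at $X$, whose diameter is $(|\Im k^2|\int_0^X|\varphi|^2)^{-1}$. So for large $|k|$
\[
|m-m_X|\le C|k|e^{-2\kappa X}\le C|k|^{1-\kappa/\beta}.
\]
The function $v=e^{kx}u_X$ satisfies
\begin{equation}\label{volt}
v=1-Tv,\qquad m_X+k=-\int_0^Xq(x)e^{-2kx}v(x)\,dx,
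\end{equation}
where $T$ is the integral operator on $[0,X]$ with the kernel
\[
\frac{e^{-2k(y-x)_+}-e^{-2ky}}{2k}\,q(y).
\]
This kernel is at most $|k|^{-1}e^{-2\kappa(y-x)_+}|q(y)|$ in modulus. Therefore $|v|\le2$ and $|v-1|\le C|k|^{-1}e^{2\beta x}$. If $\kappa<2\beta$, then
\[
\frac1{|k|}\int_0^X|q|e^{2(\beta-\kappa)x}dx+\int_X^\infty|q|e^{-2\kappa x}dx\le C|k|^{1-\kappa/\beta},
\]
and \eqref{b1} follows.

If $\kappa=4\beta$, one more iteration gives $|v-1+T1|\le C|k|^{-2}e^{4\beta x}$. The integral $\int_0^Xqe^{-2kx}T1\,dx$ is $\widehat A_1$ computed for the truncated potential. The truncation changes $\widehat q$ and $\widehat A_1$ by $O(e^{-4\beta X})=O(|k|^{-2})$, which proves \eqref{b2}.
\end{proof}

\begin{theorem}\label{T1}
For every $q$ one has $\sigma\le\max\{\kappa_0,\frac32\gamma\}$.
\end{theorem}

\begin{proof}
Let $\kappa$ exceed the right side, and choose $\beta>\gamma$ with $\frac32\beta<\kappa<2\beta$. The function $m(-k^2)+k+\widehat q(k)$ is analytic and polynomially bounded for $\Re k\ge\kappa$. By \eqref{b1} it is square integrable on the boundary line. It therefore lies in the Hardy space $H^2$ of the half-plane, and equals $\widehat D$ with $De^{-2\kappa\alpha}\in L^2$. By (U), $D=q-A$. Hence $\sigma\le\kappa$.
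\end{proof}

\section{The sharp bound for the $A$-amplitude}

In this section $\|q\|\le M$ and $\kappa=\kappa_M$. Constants may depend on $M$ but not on $q$. Put
\[
\bar\varrho=\frac{\kappa+\sinh\kappa}{4\tanh(\kappa/2)} .
\]
We begin with a positive supersolution at the energy $-\kappa^2$.

\begin{lemma}\label{L5}
There is a function $P$ with $1\le P\le\cosh(\kappa/2)$ and
\[
V:=q+\kappa^2-P''/P\ge0 .
\]
In particular $H\ge-\kappa^2$. For each $\delta>0$ there is $C_\delta$ such that, on every unit interval $I\subset[0,\infty)$,
\begin{equation}\label{stab}
\Big|\int_I(P^2-\bar\varrho P^{-2})\,dx\Big|\le\delta+C_\delta\int_IV\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega(t)=\log\cosh\big(\kappa(\frac12-|t|)_+\big)$. By \eqref{kM},
\[
\omega''=(\kappa^2-\omega'^2)\mathbf 1_{(-1/2,1/2)}-M\delta_0 .
\]
The measure $d\mu=M^{-1}|q|\,dx$, extended by zero to $\mathbb R$, gives mass at most $1$ to each interval $I_x=(x-\frac12,x+\frac12)$. Set $P=\exp(\omega*\mu)$. The bounds on $P$ are clear, and $V=q+|q|+V_\mu$ with
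\[
V_\mu(x)=\kappa^2\big(1-\mu(I_x)\big)+(\omega'^2*\mu)(x)-(\omega'*\mu)(x)^2 .
\]
By the Cauchy-Schwarz inequality $V_\mu\ge0$. The identity
\[
\int\big(y'^2+(q+\kappa^2)y^2\big)=\int\big(P^2(y/P)'^2+Vy^2\big),\qquad y\in C_0^\infty(0,\infty),
\]
shows that $H\ge-\kappa^2$.

Suppose that \eqref{stab} fails for some $\delta$. After translations we obtain measures $\mu_j$ and a fixed $I$ such that $\int_IV_{\mu_j}\to0$, while the left side of \eqref{stab} exceeds $\delta$. Let $\mu$ be a vague limit point. Along a subsequence, $P_j\to P=\exp(\omega*\mu)$ and $V_{\mu_j}\to V_\mu$ boundedly and almost everywhere.

So for almost every $x\in I$ we have $\mu(I_x)=1$, and $\omega'(x-\cdot)$ is $\mu$-a.e.\ constant on $I_x$. As $\omega'$ is one-to-one on $0<|t|<\frac12$, the restriction of $\mu$ to $I_x$ is a unit point mass. Thus on $\bigcup_{x\in I}I_x$ the measure $\mu$ consists of unit masses spaced by $1$. On $I$, therefore, $P$ is a translate of the $1$-periodic extension of $e^{\omega}|_{[-1/2,1/2]}$. But then
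\[
\int_IP^2=\frac{\kappa+\sinh\kappa}{2\kappa}=\bar\varrho\,\frac{2\tanh(\kappa/2)}{\kappa}=\bar\varrho\int_IP^{-2},
\]
a contradiction.
\end{proof}

The next lemma reduces the growth of $A$ to the negative spectrum.

\begin{lemma}\label{L6}
For every $\eta>0$ and $\alpha\ge0$,
\[
|A(\alpha)-q(\alpha)+A_-(\alpha)|\le C_\eta e^{2\eta\alpha},\qquad
A_-(\alpha):=\int_{\lambda<0}\frac{2\sinh(2\alpha\sqrt{-\lambda})}{\sqrt{-\lambda}}\,d\rho(\lambda).
\]
\end{lemma}

\begin{proof}
Since $Q(x)\le M(x+1)$, estimate \eqref{b2} holds on the line $\Re k=\eta$, uniformly in $q$. Used at one point, it bounds $m$ there, and hence $\int(1+\lambda^2)^{-1}d\rho\le C$. By Lemma \ref{L5}, $\rho$ is supported in $[-\kappa^2,\infty)$. Now $\widehat A_-(k)=\int_{\lambda<0}(\lambda+k^2)^{-1}d\rho$ for $\Re k>\kappa$. Consequently
\[
\Phi(k)=m(-k^2)+k+\widehat q(k)-\widehat A_1(k)-\widehat A_-(k)
\]
extends to a polynomially bounded analytic function on $\Re k\ge\eta$. On the boundary line $|\Phi|\le C|k|^{-2}$, by \eqref{b2} for $|k|\ge R$ and by \eqref{herg} for $|k|\le R$. The same bound then holds in the half-plane, so $\Phi=\widehat D$ with $D$ continuous and $|D|\le Ce^{2\eta\alpha}$. By (U), $A=q-A_1-A_--D$, and $|A_1|\le M^2(\alpha+1)^2$.
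\end{proof}

\begin{lemma}\label{L7}
For every integer $n\ge2$,
\[
\limsup_{\varepsilon\to0}\ \sup_{\|q\|\le M}\ \varepsilon^{n-3/2}\int\frac{d\rho(\lambda)}{(\lambda+\kappa^2+\varepsilon)^n}\le\sqrt{\bar\varrho}\int\frac{d\rho_0(\lambda)}{(\lambda+1)^n}.
\]
\end{lemma}

\begin{proof}
Let $z=-\kappa^2-\varepsilon$. Introduce the variable $\xi=\sqrt\varepsilon\int_0^xP^{-2}$ and the density $\varrho=P^4$. Define $f_0=0$ and $f_j(\xi)$, $j\ge1$, by
\[
\big(\varepsilon(H-z)^{-1}\big)^{j-1}u(\cdot,z)=Pf_j/P(0).
\]
Then $f_1(0)=1$, $f_j(0)=0$ for $j\ge2$, and
\begin{equation}\label{fj}
-f_j''+\varrho(1+V/\varepsilon)f_j=\varrho f_{j-1},
\end{equation}
with derivatives in $\xi$. Since $u^\sharp=(\lambda-z)^{-1}$ and $P(0)\ge1$,
\begin{equation}\label{res}
\varepsilon^{n-3/2}\int\frac{d\rho}{(\lambda-z)^n}\le\int_0^\infty\varrho f_1f_{n-1}\,d\xi .
\end{equation}
As $1\le\varrho\le C$ and $V\ge0$, comparison with $-\partial_\xi^2+1$ gives $0\le f_1\le e^{-\xi}$ and $0\le f_j\le C_j\xi e^{-\xi/2}$ for $j\ge2$. By \eqref{fj}, $f_j''\ge-C_j$, so the $f_j$ are uniformly Lipschitz on each compact interval $K\subset(0,\infty)$. Testing \eqref{fj} with a cut-off function gives
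\begin{equation}\label{kill}
\int_KVf_j\,d\xi\le C_{j,K}\,\varepsilon .
\end{equation}

Take any sequence of potentials, with $\varepsilon\to0$. Along a subsequence, $f_j\to F_j$ locally uniformly on $(0,\infty)$ and $\varrho\to\varrho_\infty$ weak-$*$ in $L^\infty$. If $F_j>0$ on $K$, then $\int_KV\,d\xi\to0$ by \eqref{kill}. Summing \eqref{stab} over unit intervals in $x$, we get
\[
\Big|\int_K(\varrho-\bar\varrho)\,d\xi\Big|\le C\sqrt\varepsilon+C\delta|K|+CC_\delta\int_KV\,d\xi .
\]
Hence $\varrho_\infty=\bar\varrho$ almost everywhere on $\{F_j>0\}$, that is, $\varrho_\infty F_j=\bar\varrho F_j$ for every $j$.

Dropping $V$ in \eqref{fj} and passing to the limit gives $-F_j''+\bar\varrho F_j\le\bar\varrho F_{j-1}$. By the maximum principle $F_j\le\bar F_j$, where $\bar F_j$ are the decaying solutions of the corresponding equations, with $\bar F_1(0)=1$ and $\bar F_j(0)=0$ for $j\ge2$. So the limit of the right side of \eqref{res} is at most $\bar\varrho\int\bar F_1\bar F_{n-1}d\xi$. After the substitution $x=\sqrt{\bar\varrho}\,\xi$, the spectral theorem for $q=0$ identifies this with $\sqrt{\bar\varrho}\int(\lambda+1)^{-n}d\rho_0$.
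\end{proof}

\begin{theorem}\label{T2}
Let $M>0$ and let $\kappa=\kappa_M$ solve \eqref{kM}. Then
\[
\lim_{\alpha\to\infty}\alpha^{3/2}e^{-2\kappa\alpha}\sup_{\|q\|\le M}|A(\alpha)-q(\alpha)|=c_M:=\left(\frac{\kappa(\kappa+\sinh\kappa)}{16\pi\tanh(\kappa/2)}\right)^{1/2}.
\]
In particular, $|A(\alpha)-q(\alpha)|\le C_M(1+\alpha)^{-3/2}e^{2\kappa_M\alpha}$ for all $\alpha\ge0$.
\end{theorem}

\begin{proof}
The last assertion follows from the first and \eqref{simon}. Note that $c_M=\sqrt{\kappa\bar\varrho/4\pi}$. By Lemma \ref{L6} with $\eta<\kappa$, we may replace $|A-q|$ by $A_-$.

Let $0<\kappa'<\kappa$ and $t=\alpha/\kappa$. For $\lambda<0$ we have $2\alpha\sqrt{-\lambda}\le2\kappa\alpha-t(\lambda+\kappa^2)$. Splitting the integral at $-\kappa'^2$ and using $e^{-x}\le(1+x/n)^{-n}$, we find
\[
A_-(\alpha)\le C\alpha e^{2\kappa'\alpha}+\frac{e^{2\kappa\alpha}}{\kappa'}\int\frac{\varepsilon^n\,d\rho}{(\lambda+\kappa^2+\varepsilon)^n},\qquad\varepsilon=\frac nt .
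\]
By Lemma \ref{L7}, the upper limit in question is at most
\[
\frac{\kappa^{3/2}\sqrt{\bar\varrho}}{\kappa'}\,n^{3/2}\int\frac{d\rho_0}{(\lambda+1)^n}.
\]
As $n\to\infty$ we have $n^{3/2}\int(\lambda+1)^{-n}d\rho_0\to(4\pi)^{-1/2}$. Letting $\kappa'\to\kappa$ gives the upper bound $c_M$.

For the lower bound, let $q_j$ be $1$-periodic, equal on $[0,1]$ to $-Mj$ for $|x-\frac12|<\frac1{2j}$ and to $0$ elsewhere. Then $\|q_j\|=M$. By symmetry $\theta(1)=\varphi'(1)$. Since $(1,m_j)$ is an eigenvector of the monodromy matrix, $m_j^2=\theta'(1)/\varphi(1)$. As $j\to\infty$ the monodromy matrix tends to that of $-M\delta_{1/2}$. Hence $m_j$ tends to the Herglotz function $m_*$ given by
\[
m_*(-k^2)^2=k^2\,\frac{2k\tanh(k/2)-M}{\tanh(k/2)\,\big(2k-M\tanh(k/2)\big)},
\]
and the spectral measures converge vaguely to its measure $\rho_*$. By \eqref{kM}, $m_*(z)^2=-\bar\varrho\,(z+\kappa^2)(1+O(z+\kappa^2))$ near $-\kappa^2$. So $\rho_*$ has a density asymptotic to $\pi^{-1}\sqrt{\bar\varrho(\lambda+\kappa^2)}$ as $\lambda\downarrow-\kappa^2$. Letting $j\to\infty$ for fixed $\alpha$, and then using Laplace's method, we obtain
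\[
\sup_{\|q\|\le M}A_-(\alpha)\ge\int_{(-\kappa^2,0)}\frac{2\sinh(2\alpha\sqrt{-\lambda})}{\sqrt{-\lambda}}\,d\rho_*\sim c_M\alpha^{-3/2}e^{2\kappa\alpha}.\qedhere
\]
\end{proof}

\begin{remark}
For every $M$, the number $\kappa_M$ is smaller than the number $\max\{\sqrt{2M},eM\}$ furnished by \eqref{amr}. One has $\kappa_M\sim\sqrt M$ as $M\to0$ and $\kappa_M\sim M/2$ as $M\to\infty$. For an individual potential with $\|q\|<\infty$ and $\kappa_0>0$, Lemma \ref{L6} gives $\alpha^{-1}\log|A(\alpha)-q(\alpha)|\to2\kappa_0$.
\end{remark}

\section{An estimate of the potential by its $A$-amplitude}

We turn to the inverse direction. Iterating the Gelfand-Levitan equation loses an exponential or more, so it cannot show that exponential growth of $A$ forces exponential growth of $q$. A polynomial estimate is needed.

\begin{theorem}\label{T3}
There is an absolute constant $C$ such that, whenever $H\ge0$,
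\[
x\int_0^x|q|\le\Big(2+x\int_0^{3x}|A|\Big)^C,\qquad x>0 .
\]
\end{theorem}

\begin{proof}
The potential $x^2q(x\,\cdot)$ has the amplitude $x^2A(x\,\cdot)$, so we may take $x=1$. Let $n=\lceil C_0(1+\int_0^3|A|)\rceil$, where $C_0\ge2$ is a large absolute constant. We prove that $Q(1)\le n^C$. Below, $C$ stands for various absolute constants, while the constants in $O$ and $o$ may depend on $q$.

For a measure $\nu=p\rho_0+\nu_{\rm s}$ on $[0,\infty)$, with $\nu_{\rm s}$ singular, define the entropy
\[
S_t(\nu)=\int\frac{\psi(p)\,d\rho_0+d\nu_{\rm s}}{\lambda+t^2},\qquad\psi(p)=p-1-\log p\ge0 .
\]

\emph{Step 1. A measure of small entropy.} We construct a positive measure $\tilde\rho$ on $[0,\infty)$ such that
\begin{equation}\label{ext}
\int F\,d\tilde\rho=\int F\,d\rho\quad(F\in\mathcal E_2),\qquad S_t(\tilde\rho)\le n^C/t\quad(t\ge1).
\end{equation}
By Jackson's theorem in $L^1$ (see \cite{DL}), the function $\int_0^{|\alpha|}A$ can be approximated in $L^1(-3,3)$ within $Cn^{-1}\int_0^3|A|$ by a real even polynomial $\Pi$ of degree at most $n$. Let $b(\alpha)=\int_0^\alpha A-\Pi(\alpha)$ on $[0,3]$. If $C_0$ is large, then $\|b\|_1\le1/4$. Markov's inequality $\|\Pi'\|_1\le Cn^2\|\Pi\|_1$ gives $\|b'\|_1+\|b\|_\infty\le n^C$. So the function
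\[
h(\lambda)=2\int_0^3b(\alpha)\cos(2\alpha\sqrt\lambda)\,d\alpha
\]
satisfies $|h|\le1/2$ and $\sqrt\lambda\,|h|\le n^C$ for $\lambda\ge0$.

Let $G\in\mathcal E_3$ have a zero of order at least $n$ at $\lambda=0$. By \eqref{inv}, $g_G$ is orthogonal to $\Pi'$ on $[0,3]$. Hence
\[
\int Gh\,d\rho_0=\int_0^3b\,g_G'\,d\alpha=-\int_0^3A\,g_G\,d\alpha,
\]
and Lemma \ref{L2} gives $\int G\,d\rho=\int G(1+h)\,d\rho_0$. Now put
\[
\chi(\lambda)=\Big(\frac{\sin(\sqrt\lambda/4)}{\sqrt\lambda/4}\Big)^4,\qquad W(\lambda)=\big(1-\chi(\lambda/n^2)\big)^n,
\]
\[
\tilde\rho=(1-W)\rho+W(1+h)\rho_0 .
\]
We have $0\le W\le1$ on $[0,\infty)$, and $W(s^2)$ has type at most $1$. Taking $G=FW$ proves the first part of \eqref{ext}. Since $1-W\le n\chi(\lambda/n^2)$, Lemma \ref{L2} and scaling give
\begin{equation}\label{low}
\int(1-W)\,d(\rho+\rho_0)\le n^C,\qquad\int|\log W|\,d\rho_0\le n^C .
\end{equation}
Finally, $\psi'\le1$ and $\psi(W(1+h))\le h^2+|\log W|$. Therefore
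\[
S_t(\tilde\rho)\le\int\frac{(h^2+|\log W|)\,d\rho_0+(1-W)\,d\rho}{\lambda+t^2}\le\frac{n^C}t .
\]

\emph{Step 2. The solution associated with $\tilde\rho$.} Let $\tau=\tilde\rho-\rho$. Let $\mathcal F$ be defined like $\mathcal E_2$, but with the decay $O(1/\lambda)$, and let $F_1(\lambda)=\lambda^{-1}\sin^2(2\sqrt\lambda)\in\mathcal F$. For $F\in\mathcal F$ the function $(F(\lambda)F_1(z)-F(z)F_1(\lambda))/(\lambda-z)$ is in $\mathcal E_2$, so $\tau$ annihilates it. Thus there is an analytic function $d$ on $\mathbb C\setminus[0,\infty)$, independent of $F$, such that
\begin{equation}\label{d}
\int\frac{F(\lambda)}{\lambda-z}\,d\tau=F(z)d(z),\qquad F\in\mathcal F .
\end{equation}
Taking $F=F_1$ and using \eqref{den}, we see that $d$ is real on $(-\infty,0)$ and that $d(-k^2)=O(|k|^3e^{-4\Re k})$ for $\Re k\ge1$. Taking $F=(F_1(\lambda)-F_1(\zeta))/(\lambda-\zeta)$, we see that $d$ and $\tau$ are related as in \eqref{herg}. So $\tilde m=m+d$ is a Herglotz function with the measure $\tilde\rho$. Put $\tilde u=\theta+\tilde m\varphi$.

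For $f\in C_0^\infty(0,2)$, formulas \eqref{ext} and \eqref{d} give
\[
\int|f^\sharp|^2d\tilde\rho=\int|f|^2dx,\qquad\int\frac{f^\sharp}{\lambda-z}\,d\tilde\rho=\int f\tilde u\,dx .
\]
By the Cauchy-Schwarz inequality, $\int_0^2|\tilde u|^2\le\Im\tilde m/\Im z$. Hence, for $\Im z>0$ and $0\le y<2$,
\begin{equation}\label{flux}
\Im\big(\tilde u'\overline{\tilde u}\big)(y)=\Im\tilde m-\Im z\int_0^y|\tilde u|^2>0 .
\end{equation}
So $m_y(z):=\tilde u'(y,z)/\tilde u(y,z)$ is a Herglotz function.

For real $f$, formula \eqref{d} with $F=(f^\sharp)^2$ gives
\[
\int\frac{(f^\sharp)^2}{\lambda-z}\,d\tilde\rho=\iint f(x)f(y)\,\varphi(\min(x,y),z)\,\tilde u(\max(x,y),z)\,dx\,dy .
\]
Let $f$ tend to $\delta_y$, $0<y<2$. We find that $\varphi(y,z)\tilde u(y,z)$ has nonnegative imaginary part for $\Im z>0$ and is nonnegative for $z<0$. For $z<0$ we have $\varphi>0$, because $H\ge0$. Hence $\tilde u\ge0$, and so $\tilde u>0$, on $[0,2)$. Thus the measure $\nu_y$ of $m_y$ is supported in $[0,\infty)$. Let $p_y$ be the density of its absolutely continuous part with respect to $\rho_0$. Note that $\nu_0=\tilde\rho$.

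From now on $0\le y\le1$. Set
\[
U_y(k)=e^{ky}\tilde u(y,-k^2),\qquad w_k(y)=m_y(-k^2)+k .
\]
Let $m^{(2)}$ be the $m$-function of $q\mathbf 1_{[0,2]}$. By Lemma \ref{L1}, $\tilde m-m^{(2)}=O(|k|^3e^{-4\Re k})$ for large $\Re k$. Together with \eqref{volt} for $X=2$, this yields
\begin{equation}\label{lim}
U_y(k)\to1,\qquad w_k(y)\to0
\end{equation}
uniformly in $y$, as $k\to\infty$ on $\Gamma$ or on the positive axis. In particular, $m_y$ and $\nu_y$ are related as in \eqref{herg}, with no linear term.

For $y>0$ write $U_y=(\varphi\tilde u)/(e^{-ky}\varphi)$. In the half-plane $\Re k>0$ the numerator has bounded argument, so it is outer. The denominator is entire, is bounded and zero-free in this half-plane, and is asymptotic to $1/(2k)$ on the positive axis, so it is outer too. By \eqref{flux}, $|U_y(is)|^2=p_0(s^2)/p_y(s^2)$ for almost every real $s$. Therefore
\begin{equation}\label{outer}
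\log U_y(k)=\frac1{2\pi}\int_{\mathbb R}\frac{k}{k^2+s^2}\log\frac{p_0(s^2)}{p_y(s^2)}\,ds,\qquad\Re k>0 .
\end{equation}

\emph{Step 3. A sum rule.} For $t\ge1$ we have $\log U_y(t)=\int_0^yw_t$ and the Riccati equation $w_t'=q+2tw_t-w_t^2$. Hence
\[
\int_0^yw_t^2=\int_0^yq+2t\log U_y(t)+w_t(0)-w_t(y).
\]
Subtract the same identity with $t'>t$, and put $\Delta=(\lambda+t^2)^{-1}-(\lambda+t'^2)^{-1}$. By \eqref{herg},
\begin{equation}\label{w}
w_t(y)-w_{t'}(y)=\int\Delta\,d(\nu_y-\rho_0).
\end{equation}
Using also \eqref{outer}, we get
\begin{align*}
\int_0^y(w_t^2-w_{t'}^2)&=\int\Delta\log\frac{p_y}{p_0}\,d\rho_0+\int\Delta\,d(\nu_0-\nu_y)\\
&=S_t(\nu_0)-S_{t'}(\nu_0)-\int\Delta\,\big(\psi(p_y)\,d\rho_0+d\nu_{y,{\rm s}}\big).
\end{align*}
Let $t'\to\infty$. By \eqref{ext}, \eqref{lim} and monotone convergence,
\begin{equation}\label{sum}
\int_0^yw_t^2+S_t(\nu_y)=S_t(\tilde\rho)\le n^C/t .
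\end{equation}

We also need the bound
\begin{equation}\label{w0}
|w_1(0)|\le n^C .
\end{equation}
Use \eqref{w} with $y=0$, $t=1$ and $t'\to\infty$. By \eqref{low}, the measure $\tilde\rho-\rho_0$ differs from $h\rho_0$ by a measure of total variation at most $n^C$. Moreover,
\[
\int\Delta\,h\,d\rho_0=2\int_0^3b(\alpha)\big(t'e^{-2t'\alpha}-e^{-2\alpha}\big)d\alpha
\]
is at most $2\|b\|_\infty$ in modulus. This proves \eqref{w0}.

\emph{Step 4. Bounds for $U_y$ on the line $\Re k=1$.} Put
\[
\ell(s)=\frac{s^2}{2(1+s^2)}\log\frac{p_0(s^2)}{p_y(s^2)},\qquad
\Psi(s)=\frac{s^2}{1+s^2}\big(\psi(p_0(s^2))+\psi(p_y(s^2))\big).
\]
Since $|\log p|\le\psi(p)+\sqrt{2\psi(p)}$, we have $|\ell|\le\Psi+\sqrt\Psi$. By \eqref{sum},
\begin{equation}\label{Psi}
|\log U_y(1)|\le n^C,\qquad\int\Psi\le n^C,\qquad\int_{|s|>N}\Psi\le n^C/N\quad(N\ge1).
\end{equation}
Subtracting from \eqref{outer} its value at $1$ divided by $k$, we obtain
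\[
\log U_y(k)=\frac{\log U_y(1)}k+\frac{1-k^{-2}}\pi\int_{\mathbb R}\frac{\ell(s)\,ds}{k-is}.
\]
The Cauchy integral maps $L^1$ and $L^2$ boundedly into $H^2\cap H^\infty$ of the half-plane $\Re k>1$. So $\log U_y$, and with it $U_y-1$, is bounded in $H^2$ uniformly in $y$.

Split $\ell$ at $|s|=N\ge2$. The part $|s|<N$ has $L^1$ norm at most $n^C\sqrt N$, and contributes at most $n^C\sqrt N/|k|$ for $|k|>N^2$. The other part has norm at most $n^C/\sqrt N$ in $L^1+L^2$. Hence, on the set $L=\{\Re k=1,\ |k|>N^2\}$, both the $L^2$ norm and the supremum of $\log U_y$ are at most $n^C/\sqrt N$. Fix $N=n^{C_1}$, with an absolute $C_1$ so large that
\begin{equation}\label{hi}
\|U_y-1\|_{L^2(L)}\le1/50
\end{equation}
and that, by \eqref{Psi}, $p_y(s^2)\ge1/2$ on at least half of $N\le s\le2N$.

On the rest of the line, \eqref{flux} and \eqref{herg} give
\[
|\tilde u(y,-k^2)|^2\le\frac{\int|\lambda+k^2|^{-2}d\tilde\rho}{\int|\lambda+k^2|^{-2}d\nu_y}.
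\]
The numerator is at most $n^C$, by \eqref{den} and \eqref{low}. The denominator is at least $C^{-1}N^3N^{-8}$. Thus
\begin{equation}\label{lo}
|U_y(k)|\le n^C,\qquad\Re k=1,\ |k|\le N^2 .
\end{equation}

\emph{Step 5. Conclusion.} Define $D$, with $De^{-2\alpha}\in L^2(0,\infty)$, by
\[
\widehat D(k)=\int_0^1q(y)e^{-2ky}\big(U_y(k)-1\big)\,dy .
\]
Integrate the identity $(e^{-ky}(\tilde u'+k\tilde u))'=qe^{-2ky}U_y$ over $[0,1]$. By \eqref{lim}, on $\Gamma$ we get
\[
\tilde m(-k^2)+k=-\int_0^1qe^{-2ky}dy-\widehat D(k)+O(e^{-2\Re k}).
\]
Comparing this with \eqref{asym} and using (U), we find that $A=q+D$ on $(0,1)$.

Fix $j\in C_0^\infty(0,1)$ with $j\ge0$ and $\int j=1$, and let $j_\delta=\delta^{-1}j(\cdot/\delta)$. Then $|1-\widehat{j_\delta}(k)|\le2\min(1,\delta|k|)$ for $\Re k\ge0$. By \eqref{hi} and \eqref{lo} we can choose $\delta=n^{-C_2}$, with $C_2$ absolute, so that
\[
\big\|(1-\widehat{j_\delta})(U_y-1)\big\|_{L^2(\Re k=1)}\le1/20,\qquad0\le y\le1 .
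\]
Extend all functions by zero to the negative axis. Minkowski's inequality and Plancherel's theorem give
\[
\|D-j_\delta*D\|_{L^1(0,1)}\le\frac{e^2}{20\sqrt\pi}\,Q(1)\le\frac12Q(1).
\]
Since $j_\delta$ is supported on the positive axis, on $(0,1)$ we have
\[
q=j_\delta*q+(A-j_\delta*A)-(D-j_\delta*D).
\]
It follows that $Q(1)\le2\|j_\delta*q\|_{L^1(0,1)}+4\|A\|_{L^1(0,1)}$. Finally, $q=w_1'+w_1^2-2w_1$, so on $(0,1)$
\[
j_\delta*q=j_\delta'*w_1-w_1(0)j_\delta+j_\delta*(w_1^2-2w_1).
\]
By \eqref{sum} and \eqref{w0}, the $L^1(0,1)$ norm of this function is at most $n^C$. Hence $Q(1)\le n^C$.
\end{proof}

\section{A criterion for the Laplace representation}

We now combine the direct and the inverse estimates.

\begin{theorem}\label{T4}
There is an absolute constant $c>0$ such that, for every $q$,
\begin{equation}\label{main}
\max\{\kappa_0,c\gamma\}\le\sigma\le\max\{\kappa_0,\tfrac32\gamma\},
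\end{equation}
and \eqref{lap} holds for $\Re k>\sigma$. In particular, the integral in \eqref{lap} converges absolutely in some half-plane if and only if $H$ is bounded below and $\int_0^x|q|=O(e^{Cx})$ for some $C$.
\end{theorem}

\begin{proof}
In view of Lemmas \ref{L1} and \ref{L3} and Theorem \ref{T1}, only $c\gamma\le\sigma$ remains to be proved. Let $\sigma<\kappa<\infty$. Then $H+\kappa^2\ge0$. With $r(k)=\sqrt{k^2+\kappa^2}-k$, the $m$-function of $q+\kappa^2$ at $-k^2$ equals
\[
m(-k^2-\kappa^2)=-k-r(k)-\int_0^\infty A(\alpha)e^{-2\alpha k}e^{-2\alpha r(k)}d\alpha
\]
for large real $k$. Consider the Banach algebra of transforms $\int e^{-2k\alpha}d\mu(\alpha)$ with the norm $\int e^{-2K\alpha}d|\mu|$, where $K=\sqrt2\kappa$. The function $1/k$ has norm $1/K$. The binomial series therefore gives $\|r\|\le K-\sqrt{K^2-\kappa^2}=K-\kappa$, and so
\[
\big\|e^{-2\alpha k}e^{-2\alpha r}\big\|\le e^{-2\kappa\alpha}.
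\]
Thus $m(-k^2-\kappa^2)+k$ belongs to the algebra. By (U), the amplitude $\tilde A$ of $q+\kappa^2$ satisfies $\tilde Ae^{-2K\alpha}\in L^1$. Theorem \ref{T3}, applied to $q+\kappa^2$, now gives $\gamma\le3CK=3\sqrt2\,C\kappa$. Let $\kappa\downarrow\sigma$.
\end{proof}

\begin{remark}
If $\gamma\le\frac23\kappa_0$, then $\sigma=\kappa_0$. This covers every potential with $\|q\|<\infty$ or of polynomial growth. For such $q$, once $A$ has been computed from the Volterra equation of \cite{AMR}, formula \eqref{lap} gives $m$ in the whole half-plane $\Re k>\kappa_0$. Also, $\sigma=0$ if and only if $H\ge0$ and $\gamma=0$. For example, \eqref{lap} converges absolutely for all $\Re k>0$ when $q=x^2$, and for no $k$ when $q=e^{x^2}$.
\end{remark}

\begin{remark}
When $\gamma>\frac23\kappa_0$, the inequalities \eqref{main} determine $\sigma$ only up to an absolute factor. We have not found the best values of the constants $c$ and $\frac32$ in \eqref{main}, or of the exponent in Theorem \ref{T3}.
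\end{remark}

\end{document}
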